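\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{THEO}{Theorem}
\renewcommand{\theTHEO}{\Alph{THEO}}
\newtheorem{CLAIM}[THEO]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\Z{\mathbb Z}
\def\cP{\mathcal P}
\def\cD{\mathcal D}
\def\e{\varepsilon}

\begin{document}

\title{Topological complexity of finding one root of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Smale and V.~Vassiliev asked how many branchings an algorithm needs in order to approximate the roots of a polynomial. We study the problem of finding one root. For real roots of real polynomials of odd degree $d\ge3$ we solve it: one branching is necessary and sufficient, for every $d$ and every small tolerance. This contradicts a published logarithmic lower bound. The proof follows the passage from degree $d$ to degree $d+2$ in the Katz--Shapiro--Welker complex of real root multiplicities, with the integer coefficients replaced by spaces of approximate roots.

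For complex polynomials we determine the number of branchings up to a logarithmic factor. It lies between $q-1$ and $q\lceil\log_2(3d/q)\rceil-1$, where $q$ is the largest prime power dividing $d$. In particular, it is $o(d)$ for almost all degrees and $O(\log^2d)$ for infinitely many.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In this paper we investigate, for real and for complex polynomials, the number of continuous formulas that are needed to produce an approximate root of every polynomial of a given degree. One formula is usually not enough. Complex roots are permuted when the coefficients move along a loop, while real roots collide and leave the real line. The least number of formulas exceeds by one the topological complexity of the problem, an invariant introduced by S.~Smale \cite{Sm}.

Statements quoted from other authors carry letters; our own carry numbers.

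\subsection{Preliminary results}
Let $\tau_\C(d)$ be the topological complexity of finding one root of a complex polynomial of degree $d$. For odd $d$, let $\tau_\R(d)$ be that of finding one real root of a real polynomial. Exact definitions are in \S\ref{sec:setup}. The complex problem was solved for special degrees by V.~Vassiliev \cite{Va1}; see also \cite[Chapter II]{Va2}.

\begin{THEO}\label{th:A}
For every $d$ one has $\tau_\C(d)\le d-1$. Equality holds if $d$ is a power of a prime.
\end{THEO}

Let $q(d)$ denote the largest prime power dividing $d$. Since a power of a polynomial has the same roots as the polynomial itself, Theorem~\ref{th:A} gives
\begin{equation}\label{eq:old}
q(d)-1\le\tau_\C(d)\le d-1 .
\end{equation}
The two sides can be exponentially far apart, because $q(d)$ can be of order $\log d$. For polynomials without multiple roots, C.~De Concini, C.~Procesi and M.~Salvetti \cite{DPS} and G.~Arone \cite{Ar} lowered the upper bound by one in many degrees, even for the problem of finding all roots. We know of no earlier upper bound of smaller order than $d$.

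Real equations were taken up by Vassiliev in \cite{Va3,Va4}, and their covering numbers appear in his problem list \cite{Va5}. It is easy to see that $\tau_\R(d)\le(d-1)/2$ (Example~\ref{ex:easy}). The exact value has been open. In the other direction, the following is asserted in \cite{Va4}; the genus $g_\R(d)$ is defined below.

\begin{CLAIM}\label{cl:B}
As $d$ tends to infinity through odd values, $\tau_\R(d)$ and $g_\R(d)$ grow at least as $\log_2d$.
\end{CLAIM}

We shall see that Claim~\ref{cl:B} does not hold as stated. We do not attempt to locate the step of \cite{Va4} that fails. Because of this conflict, our proof in the real case is written out in full. Its only tools are the Tietze extension theorem and the homotopy exact sequence of a fibration.

Our method comes from the work of G.~Katz, B.~Shapiro and V.~Welker \cite{KSW}. They decompose the space of real polynomials into cells according to the multiplicities of the real roots, and they describe the cellular differential by two operations, the merge of neighboring roots and the insertion of a double root. They then compare the degrees $d$ and $d+2$ by a truncation map. Its kernel is spanned by the cells of polynomials with only real roots, and its differential involves only merges. When no cells are excluded, this kernel is acyclic \cite[\S4]{KSW}. We prove a nonabelian counterpart of this acyclicity and use it to carry a solution from one odd degree to the next.

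\subsection{Our set-up}\label{sec:setup}
Let $\K$ be $\R$ or $\C$; for $\K=\R$ the degree $d$ is always odd. Denote by $\cP_d(\K)$ the space of monic polynomials of degree $d$ over $\K$. Let $\cD_d(\K)\subset\cP_d(\K)$ be the compact set of polynomials whose complex roots all lie in the closed unit disk. The words ``within $\e$'' mean ``at distance less than $\e$''.

\begin{definition}\label{def:genus}
The \emph{$\e$-genus} $g_\K(d,\e)$ is the least $k$ for which there are an open cover $U_1,\dots,U_k$ of $\cD_d(\K)$ and continuous functions $\varphi_i:U_i\to\K$ such that, for all $f\in U_i$, the value $\varphi_i(f)$ is within $\e$ of a root of $f$ lying in $\K$.

An \emph{algorithm} is a finite rooted tree whose nodes compute rational functions of the real and imaginary parts of the coefficients, or branch in two according to the sign of such a function, or output the result. The \emph{topological complexity} $\tau_\K(d,\e)$ is the least number of branching nodes in an algorithm which, for every $f\in\cD_d(\K)$, outputs a number within $\e$ of a root of $f$ lying in $\K$.

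We write $g_\K(d)$ and $\tau_\K(d)$ for the suprema over $\e>0$. \hfill$\diamondsuit$
\end{definition}

The relation between the two numbers is standard, cf.\ \cite{Sm,Va2}.

\begin{lemma}\label{lem:alg}
One has $\tau_\K(d)\le g_\K(d)-1$, with equality for $\K=\C$. If $\tau_\R(d)=0$, then $g_\R(d)=1$.
\end{lemma}

\begin{proof}
Let $U_i$ and $\varphi_i$, $1\le i\le k$, be as in Definition~\ref{def:genus}. Choose compact sets $L_i$ that cover $\cD_d(\K)$, with compact neighborhoods $L_i'\subset U_i$. By the Weierstrass theorem there are polynomial functions $w_i$, positive on $L_i$ and negative on $\cD_d(\K)\setminus L_i'$. There are also polynomial functions $p_i$ within $\e$ of $\varphi_i$ on $L_i'$. Test $w_1,\dots,w_{k-1}$ in turn. Output $p_i$ for the first positive $w_i$, and output $p_k$ if there is none. This shows $\tau_\K(d,2\e)\le k-1$.

Conversely, an algorithm with $k-1$ branchings has $k$ leaves. The output at a leaf is continuous on a neighborhood of the set of inputs which reach that leaf. For $\K=\C$, being within $\e$ of a root is an open condition, so we get a cover by $k$ sets. For $k=1$ the output is continuous everywhere, over either field.
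\end{proof}

\subsection{Outline of the main results}
In \S\ref{sec:cell} we describe the closed cell of polynomials with only real roots and reduce the real problem to a problem on this cell.

In \S\ref{sec:real} we attach to every union of facets of the cell a space of approximate solutions, and we show that the spaces we need are connected. This gives the extension property in Proposition~\ref{prop:ext}, and then our main result, Theorem~\ref{th:real}:
$$g_\R(d)=2\quad\text{and}\quad\tau_\R(d)=1\qquad\text{for all odd }d\ge3 .$$
Corollary~\ref{cor:ivt} is the corresponding statement for arbitrary continuous families of functions on an interval.

In \S\ref{sec:complex} we apply the same kind of solution spaces to complex polynomials. An additional argument from stable homotopy theory leads to Theorem~\ref{th:complex}:
$$q(d)\le g_\C(d)\le q(d)\,\Big\lceil\log_2\frac{3d}{q(d)}\Big\rceil .$$
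So the lower bound in \eqref{eq:old} is correct up to a logarithmic factor. We do not obtain the exact value in the complex case. In \S\ref{sec:num} we list some values and state a conjecture about the remaining factor.

\section{Combinatorics and geometry of the real-rooted cell}\label{sec:cell}

Following \cite{KSW}, assign to a real monic polynomial the sequence $\omega$ of multiplicities of its real roots, read from left to right. The polynomials of a given degree with a given $\omega$ form an open cell. One reaches its boundary by merging two neighboring real roots, or by bringing a conjugate pair of roots to the real line, where it inserts a double root.

The polynomials of degree $n$ with only real roots form the closure of the cell $\omega=(1,\dots,1)$. We identify it with
$$C_n=\{x\in\R^n : x_1\le\dots\le x_n\}.$$
Its facets correspond to the $n-1$ possible merges. We denote them, and their initial unions, by
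$$F_j=\{x\in C_n: x_j=x_{j+1}\},\qquad A^n_j=F_1\cup\dots\cup F_j\qquad(1\le j\le n-1).$$
We also put $A^n_0=\emptyset$. Note that $A^n_{n-1}=\partial C_n$.

\begin{definition}
For $x\in C_n$, the \emph{reduction} $\bar x$ is the increasing list of the numbers that occur in $x$ an odd number of times. \hfill$\diamondsuit$
\end{definition}

If $n$ is odd, then $\bar x\in C_m$ for some odd $m\le n$, and $m=n$ exactly when $x\notin\partial C_n$. Deleting two equal neighbors from $x$ does not change $\bar x$.

For $f\in\cP_d(\R)$, let $x(f)\in C_d$ be the list of the real parts of all $d$ complex roots of $f$, in nondecreasing order. In the language of cells, the map $f\mapsto x(f)$ performs all possible insertions.

\begin{lemma}\label{lem:x}
The map $f\mapsto x(f)$ is continuous, and $\overline{x(f)}$ is the list of the real roots of $f$ of odd multiplicity.
\end{lemma}

\begin{proof}
The multiset of roots depends continuously on $f$, and sorting is continuous. Each conjugate pair of nonreal roots contributes two equal entries to $x(f)$.
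\end{proof}

\begin{example}\label{ex:easy}
Let $d$ be odd. The smallest entry of $\bar x$ first occurs in $x$ at an odd position. Hence one of the $(d+1)/2$ continuous functions $x_1(f),x_3(f),\dots,x_d(f)$ is always a real root of odd multiplicity. Such a root persists under small perturbations of $f$, so $g_\R(d)\le(d+1)/2$. \hfill$\diamondsuit$
\end{example}

For $1\le j\le n-1$, let $r_j:C_n\to C_n$ be the map that replaces the entry $x_{j+1}$ by $x_j$. The following properties are read off from the definitions.

\begin{lemma}\label{lem:faces}\
\begin{itemize}
\item[(i)] The map $r_j$ is a retraction of $C_n$ onto $F_j$. Every entry of $r_j(x)$ is an entry of $x$.
\item[(ii)] The map $r_j$ does not change $x_1,\dots,x_j$. In particular, $r_j(A^n_{j-1})\subset A^n_{j-1}$.
\item[(iii)] Deleting $x_{j+1}$ is a homeomorphism $F_j\to C_{n-1}$. It preserves the first entry and the set of entries, and it takes $F_j\cap A^n_{j-1}$ onto $A^{n-1}_{j-1}$. \hfill$\diamondsuit$
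\end{itemize}
\end{lemma}

We conclude the section with the familiar reason why one formula is not enough.

\begin{lemma}\label{lem:lower}
For odd $d\ge3$ and $\e\le1/6$ one has $g_\R(d,\e)\ge2$.
\end{lemma}

\begin{proof}
The complex roots of the polynomials $(u^3-3u+t)(u^2+1)^{(d-3)/2}$, $|t|\le3$, have modulus less than $3$. After rescaling $u$, it suffices to show that no continuous function $\varphi$ on $[-3,3]$ stays within $1/2$ of a real solution $u$ of $t=3u-u^3$.

Such a function would satisfy $\varphi(-3)>1$ and $\varphi(3)<-1$. So there would be $t_1<t_2$ with $\varphi(t_1)=1$ and $\varphi(t_2)=-1$. But $3u-u^3$ is positive on $(1/2,3/2)$ and negative on $(-3/2,-1/2)$. Hence $t_1>0>t_2$, a contradiction.
\end{proof}

\section{Spaces of guesses and stabilization in the real case}\label{sec:real}

Fix $\e>0$. For $x\in C_n$ put
$$N(x)=\bigcup_{i=1}^n(x_i-\e,x_i+\e),\qquad Z(x)=\{(u,v)\in\R^2: u\in N(x)\text{ or }v\in N(x)\}.$$
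A point of $Z(x)$ is a pair of guesses for a root, at least one of which is correct up to $\e$. The set $Z(x)$ depends only on the set of entries of $x$, and it grows with that set. It is a union of horizontal and vertical strips, so it is connected, although $N(x)$ need not be. The set $\{(x,z):z\in Z(x)\}$ is open in $C_n\times\R^2$.

\begin{definition}
For a closed subset $A\subset C_n$, let $\Gamma(A)$ be the space of continuous maps $\sigma:A\to\R^2$ such that $\sigma(x)\in Z(x)$ for all $x\in A$, with the compact-open topology. Its base point is $\beta(x)=(x_1,x_1)$. \hfill$\diamondsuit$
\end{definition}

We shall prove that $\Gamma(\partial C_n)$ is connected, by adding the facets one at a time. This takes four lemmas.

\begin{lemma}\label{lem:fib}
For closed sets $A\subset A'\subset C_n$, the restriction map $\Gamma(A')\to\Gamma(A)$ is a Serre fibration.
\end{lemma}

\begin{proof}
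Let $J$ be a cube. A lifting problem is a continuous map $\sigma(y,x,t)\in Z(x)$ defined on the closed subset
$$(J\times A'\times\{0\})\cup(J\times A\times[0,1])\subset J\times A'\times[0,1].$$
Extend it to a continuous map $\tilde\sigma:J\times A'\times[0,1]\to\R^2$. Let $W$ be the set of pairs $(y,x)$ such that $\tilde\sigma(y,x,t)\in Z(x)$ for all $t$. Since $[0,1]$ is compact, $W$ is open, and it contains $J\times A$. Choose a continuous function $\chi:J\times A'\to[0,1]$ equal to $1$ on $J\times A$ and to $0$ outside $W$. Then $\tilde\sigma(y,x,\chi(y,x)t)$ solves the lifting problem.
\end{proof}

\begin{lemma}\label{lem:cell}
The space $\Gamma(C_n)$ is path connected.
\end{lemma}

\begin{proof}
First consider the convex set $C'\subset C_n$ on which all gaps $x_{i+1}-x_i$ are at least $3\e$, and fix $x^*\in C'$. For $x\in C'$, let $h_x$ be the homeomorphism of $\R$ that translates $[x_i-\e,x_i+\e]$ onto $[x_i^*-\e,x^*_i+\e]$, is affine between these intervals, and is a translation on each of the two remaining rays. It depends continuously on $x$, and $h_x\times h_x$ takes $Z(x)$ onto $Z(x^*)$. This identifies $\Gamma(C')$ with the space of all maps from $C'$ to $Z(x^*)$. Since $C'$ is contractible and $Z(x^*)$ is path connected, $\Gamma(C')$ is path connected.

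Now we move the entries of $x$ apart. For $x\in C_n$ and $t\ge0$, put
$$x^t=(x_1+t,\,x_2+2t,\,\dots,\,x_n+nt),$$
$$\rho_{x,t}(u)=u-t-\sum_{i=1}^{n-1}\min\Big\{t,\ \max\Big\{0,\ u-\frac{x_i+x_{i+1}}2-it\Big\}\Big\}.$$
The function $\rho_{x,t}$ collapses an interval of length $t$ in the middle of each gap of $x^t$, and it has slope $1$ elsewhere. It is $1$-Lipschitz and sends $x_i+it$ to $x_i$. Therefore it maps $N(x^t)$ into $N(x)$. For $\sigma\in\Gamma(C_n)$, the formula
$$\sigma^t(x)=(\rho_{x,t}\times\rho_{x,t})\big(\sigma(x^t)\big),\qquad 0\le t\le3\e,$$
thus defines a path in $\Gamma(C_n)$ starting at $\sigma$. Since $x^{3\e}\in C'$, the map $\sigma\mapsto\sigma^{3\e}$ factors continuously through $\Gamma(C')$. So the endpoints of all these paths lie in one path component.
\end{proof}

The next lemma adapts J.~Moore's proof that simplicial groups satisfy the Kan condition. Its cosimplicial form can be found in \cite[Chapter X]{BK}.

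\begin{lemma}\label{lem:moore}
For $0\le j\le n-1$, the restriction homomorphism
$$\pi_1\big(\Gamma(C_n),\beta\big)\longrightarrow\pi_1\big(\Gamma(A^n_j),\beta\big)$$
is surjective.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$ the target is trivial. Let $j\ge1$ and $\lambda\in\pi_1(\Gamma(A_j^n),\beta)$. By the induction hypothesis, after multiplying $\lambda$ by a class that comes from $\Gamma(C_n)$, we may assume that $\lambda$ becomes trivial in $\pi_1(\Gamma(A^n_{j-1}),\beta)$. By Lemma~\ref{lem:fib}, it is then represented by a loop $\lambda_t$ such that $\lambda_t=\beta$ on $A^n_{j-1}$ for all $t$.

Define $\mu_t(x)=\lambda_t(r_j(x))$ for $x\in C_n$. By Lemma~\ref{lem:faces}(i), this makes sense, and
$$\mu_t(x)\in Z(r_j(x))\subset Z(x).$$
By Lemma~\ref{lem:faces}(ii) we have $\beta\circ r_j=\beta$, so $\mu_t$ is a loop in $\Gamma(C_n)$ based at $\beta$.

On $F_j$ we have $\mu_t=\lambda_t$, because $r_j$ is a retraction. If $x\in A^n_{j-1}$, then $r_j(x)\in A^n_{j-1}$, and therefore
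$$\mu_t(x)=\beta(r_j(x))=\beta(x)=\lambda_t(x).$$
Hence $\mu_t$ restricts to $\lambda_t$ on $A^n_j$.
\end{proof}

\begin{lemma}\label{lem:conn}
For $0\le j\le n-1$, the space $\Gamma(A^n_j)$ is path connected.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $j\ge1$. The base of the fibration $\Gamma(A^n_j)\to\Gamma(A^n_{j-1})$ is path connected by the induction hypothesis. It remains to show that the fiber $\Phi$ over $\beta$ is path connected.

This fiber consists of the elements of $\Gamma(F_j)$ that agree with $\beta$ on $F_j\cap A^n_{j-1}$. By Lemma~\ref{lem:faces}(iii), it is also the fiber of $\Gamma(C_{n-1})\to\Gamma(A^{n-1}_{j-1})$ over $\beta$. The latter fibration gives the exact sequence of pointed sets
$$\pi_1\Gamma(C_{n-1})\longrightarrow\pi_1\Gamma(A^{n-1}_{j-1})\longrightarrow\pi_0\Phi\longrightarrow\pi_0\Gamma(C_{n-1}).$$
The first map is surjective by Lemma~\ref{lem:moore}, and the last set is a point by Lemma~\ref{lem:cell}. Thus $\pi_0\Phi$ is a point.
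\end{proof}

We arrive at the statement that plays the role of the acyclicity of the merge complex.

\begin{proposition}\label{prop:ext}
Every element of $\Gamma(\partial C_n)$ extends to an element of $\Gamma(C_n)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:conn} with $j=n-1$, there is a path in $\Gamma(\partial C_n)$ from $\beta$ to the given element. By Lemma~\ref{lem:fib}, it lifts to a path in $\Gamma(C_n)$ starting at $\beta$.
\end{proof}

\begin{proposition}[{\bf Stabilization} $d\Rightarrow d+2$]\label{prop:stab}
There are elements $\sigma_d\in\Gamma(C_d)$, one for each odd $d$, such that
\begin{equation}\label{eq:red}
\sigma_d(x)=\sigma_m(\bar x)\qquad\text{whenever }x\in C_d\text{ and }\bar x\in C_m .
\end{equation}
In particular, $\sigma_d(x)\in Z(\bar x)$ for all $x\in C_d$.
\end{proposition}

\begin{proof}
Put $\sigma_1=\beta$, and suppose that $\sigma_1,\sigma_3,\dots,\sigma_d$ have been constructed. If $x\in\partial C_{d+2}$, then $\bar x\in C_m$ for some odd $m\le d$. We set
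$$\sigma(x)=\sigma_m(\bar x)\in Z(\bar x)\subset Z(x).$$
On the facet $F_j$, formula \eqref{eq:red} for $\sigma_d$ gives
$$\sigma(x)=\sigma_d(x_1,\dots,x_{j-1},x_{j+2},\dots,x_{d+2}).$$
So $\sigma$ is continuous on each of the finitely many closed facets, and hence $\sigma\in\Gamma(\partial C_{d+2})$.

Let $\sigma_{d+2}\in\Gamma(C_{d+2})$ be an extension given by Proposition~\ref{prop:ext}. It satisfies \eqref{eq:red} on the boundary by construction. In the interior we have $\bar x=x$, and there is nothing to check.
\end{proof}

We can now prove the main result.

\begin{theorem}[{\bf The real case}]\label{th:real}
Let $d$ be odd and let $\e>0$. There are two continuous functions $\varphi_1,\varphi_2:\cP_d(\R)\to\R$ such that, for every $f\in\cP_d(\R)$, at least one of the numbers $\varphi_1(f),\varphi_2(f)$ is within $\e$ of a real root of $f$ of odd multiplicity. Consequently,
$$g_\R(d)=2\quad\text{and}\quad\tau_\R(d)=1\qquad\text{for all odd }d\ge3 .$$
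\end{theorem}

\begin{proof}
Put $(\varphi_1(f),\varphi_2(f))=\sigma_d(x(f))$. The first assertion follows from Lemma~\ref{lem:x} and Proposition~\ref{prop:stab}.

Let $U_i$ be the set of those $f$ that take both signs on the interval $(\varphi_i(f)-\e,\varphi_i(f)+\e)$. The sets $U_1,U_2$ are open and cover $\cP_d(\R)$. On $U_i$ the function $\varphi_i$ is within $\e$ of a real root. Thus $g_\R(d,\e)\le2$ for every $\e$. Lemmas~\ref{lem:lower} and~\ref{lem:alg} give the rest.
\end{proof}

The cover constructed here is a cover of the whole space $\cP_d(\R)\cong\R^d$, so the theorem applies to the noncompact version of the $\e$-genus as well. The functions $\varphi_i$ depend on $\e$, and we make no claim about the number of arithmetic operations needed to approximate them.

Since the number of guesses does not depend on $d$, the theorem passes to continuous functions.

\begin{corollary}\label{cor:ivt}
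Let $B$ be a compact Hausdorff space, and let $F:B\times[0,1]\to\R$ be continuous, with $F(b,0)<0<F(b,1)$ for all $b$. For every $\delta>0$ there are continuous maps $\varphi_1,\varphi_2:B\to[0,1]$ such that
$$\min_{i=1,2}\big|F(b,\varphi_i(b))\big|<\delta\qquad\text{for all }b\in B .$$
\end{corollary}

\begin{proof}
Approximate $F(b,t)$ by its Bernstein polynomial in $t$, and add a term $ct^d$ of higher odd degree, with a small constant $c>0$. We get a continuous family of polynomials $f_b$ with $f_b(0)<0<f_b(1)$ and $|f_b(t)-F(b,t)|<\delta/2$ on $[0,1]$. Each of the rays $(-\infty,0]$ and $[1,\infty)$ contains an even number of roots of $f_b$, counted with multiplicity.

Let $y(b)\in C_d$ be obtained from $x(f_b/c)$ by moving each entry to the nearest point of $[0,1]$. Then $y$ is continuous, and $\overline{y(b)}$ consists of roots of $f_b$ in $(0,1)$. Choose $\e$ so that $|t-t'|<\e$ implies $|F(b,t)-F(b,t')|<\delta/2$. The two coordinates of $\sigma_d(y(b))$, moved to the nearest points of $[0,1]$, are the required maps.
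\end{proof}

A related result was proved by L.~Hoehn and L.~Oversteegen \cite{HO}. In the present language, it says that one guess suffices when $B$ is hereditarily indecomposable and the family is induced from a graph. It suggested to us that Claim~\ref{cl:B} might fail, but it is not used above.

\section{Stable sections and the complex case}\label{sec:complex}

We now allow $k$ guesses. For a nonempty open set $N\subset\C$, put
$$Z_k(N)=\{z\in\C^k: z_i\in N\text{ for at least one }i\}.$$
This space is the union of the open sets $Z_{k-1}(N)\times\C$ and $\C^{k-1}\times N$, whose intersection is $Z_{k-1}(N)\times N$. So it has the homotopy type of the $k$-fold join of $N$, and it is $(k-2)$-connected. Here and below, joins are formed as double mapping cylinders. There are maps, natural in $N$,
\begin{equation}\label{eq:join}
Z_k(N)*Z_l(N)\to Z_{k+l}(N),\qquad [z,t,z']\mapsto\big(\min\{1,2-2t\}\,z,\ \min\{1,2t\}\,z'\big).
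\end{equation}

Fix $\e>0$ and a cube $K\subset\cP_d(\C)\cong\R^{2d}$ containing $\cD_d(\C)$. Triangulate $K$ so finely that, whenever $f$ and $f'$ lie in the same closed simplex, every root of $f'$ is within $\e$ of a root of $f$. For a closed simplex $s$, let $N_s\subset\C$ be the set of points within $2\e$ of a root of some $f\in s$. These sets are open and nonempty, and $N_{s'}\subset N_s$ if $s'\subset s$. Every point of $N_s$ is within $3\e$ of a root of every $f\in s$.

\begin{definition}
A \emph{diagram} $Y$ is a functor $s\mapsto Y_s$ from the poset of closed simplices of $K$ to spaces. It is \emph{$c$-connected} if every $Y_s$ is. A \emph{section} of $Y$ is a family of maps $s\to Y_s$ compatible with the inclusions of faces.

Let $Q=\Omega^\infty\Sigma^\infty$, and let $Q_1Y_s$ be the homotopy fiber of $Q((Y_s)_+)\to QS^0$ over the identity map of the sphere. A \emph{stable section} of $Y$ is a section of the diagram $Q_1Y$. \hfill$\diamondsuit$
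\end{definition}

Two observations follow directly. First, a $(2d-1)$-connected diagram has a section, by induction over the skeleta of $K$. Second, a section of the diagram $s\mapsto Z_k(N_s)$ is a continuous map $K\to\C^k$ one of whose coordinates is always within $3\e$ of a root. Its existence implies $g_\C(d,3\e)\le k$.

From now on, $q=q(d)$ and $E_s=Z_q(N_s)$. The proof of the next lemma is a transfer argument. The same divisibility property of binomial coefficients underlies the results of \cite{BZ,AK} on equivariant maps.

\begin{lemma}\label{lem:stable}
The diagram $E$ has a stable section.
\end{lemma}

\begin{proof}
The homotopy classes of sections of $Q(E_+)$ form a group under the loop sum. The projection to $QS^0$ defines a homomorphism from this group to $[K,QS^0]=\Z$, which we call the degree. We have to find a section of degree $1$.

The numbers $\binom dm$, $1\le m\le q$, have no common prime factor. Indeed, if $p^v$ is the exact power of a prime $p$ in $d$, where $v\ge0$, then $p^v\le q$, and $\binom d{p^v}$ is prime to $p$ by Lucas' theorem. So it suffices to construct a section of degree $\binom dm$ for each $m\le q$.

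For $f\in K$ and $h\in\cP_m(\C)\cong\C^m$, let $R(f,h)\in\C^m$ be the remainder of $f$ modulo $h$. The polynomial $h$ divides the monic polynomial $f-R(f,h)$. Hence there is $\eta>0$ such that $\|R(f,h)\|\le\eta$ implies that every root of $h$ is within $\e$ of a root of $f$. In particular, the set
$$T=\{(f,h)\in K\times\cP_m(\C):\|R(f,h)\|\le\eta\}$$
is compact.

By Theorem~\ref{th:A} and Lemma~\ref{lem:alg}, we have $g_\C(m)\le m\le q$. After rescaling the variable, shrinking the cover and extending the functions, we obtain a continuous map $\psi:\cP_m(\C)\to\C^q$ with the following property: for $(f,h)\in T$, some coordinate of $\psi(h)$ is within $\e$ of a root of $h$. Thus $\psi(h)\in E_s$ whenever $(f,h)\in T$ and $f\in s$.

For $f\in s$, define a pointed map
$$\cP_m(\C)\cup\{\infty\}\longrightarrow\big(\C^m/\{\|v\|\ge\eta\}\big)\wedge(E_s)_+$$
by sending $h$ to $R(f,h)\wedge\psi(h)$ if $(f,h)\in T$, and to the base point otherwise. These maps form a section of $\Omega^{2m}\Sigma^{2m}(E_+)$, and hence a section of $Q(E_+)$.

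To compute its degree, take $f\in K$ with distinct roots. The zeros of the holomorphic map $h\mapsto R(f,h)$ are the $\binom dm$ monic divisors of $f$ of degree $m$. At such a divisor, the differential is multiplication by $-f/h$ on $\C[z]/(h)$. It is invertible, because $f/h$ is prime to $h$. So each zero contributes $+1$, and the degree is $\binom dm$.
\end{proof}

Passing from homological sections to genuine ones in a range of dimensions goes back to A.~Schwarz \cite{Sch}. Our base has dimension $2d$, which is far outside that range. The next lemma allows us to iterate.

\begin{lemma}\label{lem:double}
Let $Y$ be a $c$-connected diagram, $c\ge1$, which has a stable section. Then there is a $2c$-connected diagram $Y'$ with a map $Y'\to Y$.
\end{lemma}

\begin{proof}
Let $Y'_s$ be the homotopy pullback of the natural map $Y_s\to Q_1Y_s$ and of the map $s\to Q_1Y_s$ given by the stable section. These spaces form a diagram that maps to $Y$.

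A choice of a point in $Y_s$ gives a splitting $Q((Y_s)_+)\simeq QY_s\times QS^0$. It identifies $Y_s\to Q_1Y_s$, up to weak equivalence, with the stabilization map $Y_s\to QY_s$. By the Freudenthal theorem, this map is $(2c+1)$-connected. Since $s$ is contractible, $Y'_s$ is equivalent to its homotopy fiber, which is $2c$-connected.
\end{proof}

\begin{theorem}[{\bf The complex case}]\label{th:complex}
Let $d\ge2$, and let $q$ be the largest prime power dividing $d$. Then $\tau_\C(d)=g_\C(d)-1$ and
$$q\ \le\ g_\C(d)\ \le\ q\,\Big\lceil\log_2\frac{3d}q\Big\rceil .$$
\end{theorem}

\begin{proof}
The equality is Lemma~\ref{lem:alg}. The map $h\mapsto h^{d/q}$ from $\cD_q(\C)$ to $\cD_d(\C)$ preserves the set of roots. Hence $g_\C(d)\ge g_\C(q)=q$ by Theorem~\ref{th:A}. That theorem also gives the upper bound when $d=q$. So assume that $d$ is not a prime power. Then $q\ge3$ and $d\ge2q$.

The diagram $E$ is $(q-2)$-connected, and it has a stable section by Lemma~\ref{lem:stable}. For any diagram $Y$, the join $Y*E$ receives a map from $E$, so it has a stable section too. Using Lemma~\ref{lem:double}, we can therefore define
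$$Y^{(1)}=E',\qquad Y^{(j+1)}=\big(Y^{(j)}*E\big)' .$$
By induction and \eqref{eq:join}, the diagram $Y^{(j)}$ maps to the diagram $s\mapsto Z_{jq}(N_s)$.

The join of an $a$-connected space and a $b$-connected space is $(a+b+2)$-connected. So $Y^{(j)}$ is $c_j$-connected, where $c_1=2q-4$ and $c_{j+1}=2(c_j+q)$. That is,
$$c_j=2^{j+1}(q-1)-2q .$$
Take $j=\lceil\log_2(3d/q)\rceil$. Since $q-1\ge2q/3$, we get
$$c_j\ge4d-2q\ge2d .$$
Hence $Y^{(j)}$ has a section, and so does $s\mapsto Z_{jq}(N_s)$. This proves $g_\C(d,3\e)\le jq$, and $\e>0$ was arbitrary.
\end{proof}

\begin{corollary}\label{cor:growth}\
\begin{itemize}
\item[(i)] Along a sequence of degrees $d\to\infty$, one has $\tau_\C(d)=o(d)$ if and only if $d/q(d)\to\infty$. In particular, $\tau_\C(d)=o(d)$ on a set of degrees of density one.
\item[(ii)] For $d=\operatorname{lcm}(1,\dots,n)$ one has $\tau_\C(d)=O(\log^2d)$.
\item[(iii)] For all $d$ one has $\tau_\C(d)=O(q(d)^2)$.
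\end{itemize}
\end{corollary}

\begin{proof}
The equivalence in (i) follows on dividing the inequalities of Theorem~\ref{th:complex} by $d$. For fixed $M$, the degrees with $d/q(d)\le M$ are prime powers multiplied by integers not exceeding $M$. They have density zero, which gives the second assertion of (i).

By Chebyshev's estimates, $\log\operatorname{lcm}(1,\dots,n)$ is bounded above and below by positive constant multiples of $n$, for $n\ge2$. In (ii) we have $q(d)\le n=O(\log d)$. In (iii), $d$ divides $\operatorname{lcm}(1,\dots,q(d))$, so $\log d=O(q(d))$.
\end{proof}

\section{Numerical results}\label{sec:num}

Table~\ref{tab} evaluates the bounds on $g_\C(d)$ in a few degrees. For real polynomials of odd degree $d\ge3$, the corresponding number is always $2$.

\begin{table}[ht]
\begin{tabular}{r||r|r|r}
$d$ & lower bound $q(d)$ & Theorem~\ref{th:complex} & Theorem~\ref{th:A}\\
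\hline
$60$ & $5$ & $30$ & $60$\\
$420$ & $7$ & $56$ & $420$\\
$2520$ & $9$ & $90$ & $2520$\\
$720720$ & $16$ & $288$ & $720720$\\
$1000000$ & $15625$ & $125000$ & $1000000$
\end{tabular}
\medskip
\caption{The lower bound and the two upper bounds for $g_\C(d)=\tau_\C(d)+1$.}\label{tab}
\end{table}

The logarithm in Theorem~\ref{th:complex} comes from the repeated use of Lemma~\ref{lem:double}. In the real case no such factor appears, because Proposition~\ref{prop:ext} removes all obstructions at once. We have not found a complex analogue of that proposition, but we expect the following.

\begin{conjecture}
There is a constant $c$ such that $g_\C(d)\le c\,q(d)$ for all $d\ge2$. \hfill$\diamondsuit$
\end{conjecture}

\end{document}
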